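\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\pz}{\setminus\{0\}}

\title{\bf Classification of the isolated singularities of a diffusion equation with mixed reaction in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the isolated singularities of the solutions of $-\Delta u+ae^{bu}=m|\nabla u|^q$, where $m,a,b>0$, $q>1$ and $q\ne2$, in every dimension $N\ge2$ and with no assumption of sign, growth or symmetry. When $q>2$ a solution is regular, or has a cusp with a universal profile, or has a universal expansion to all orders around the eikonal solution. We also describe the solutions of the singular Dirichlet problem and list all the solutions in $\R^N\pz$.}

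\tableofcontents

\section{Introduction}

This article deals with the equation
\begin{equation}\label{E}
\CE(u):=-\Delta u+ae^{bu}-m|\nabla u|^q=0
\end{equation}
in a punctured domain of $\R^N$, $N\ge2$, where $m,a,b>0$ and $q>1$. An absorption competes here with a first order source, and any two of the three terms may balance near the singular point. This leads to the Emden equation $\Delta u=ae^{bu}$, whose planar singularities were described by V\'azquez \cite{Va}, to the Riccati equation
\begin{equation}\label{Ric}
\CR(u):=-\Delta u-m|\nabla u|^q=0,
\end{equation}
and to the eikonal equation $ae^{bu}=m|\nabla u|^q$. We write $r=|x|$ and set
\begin{equation}\label{const}
\beta=\frac{q-2}{q-1},\quad \sigma=N-(N-1)q,\quad
\Lambda=\frac1{|\beta|}\Big(\frac{|\sigma|}{m(q-1)}\Big)^{\frac1{q-1}},\quad
U(r)=\frac1b\ln\frac{mq^q}{ab^qr^q}.
\end{equation}
Then $U$ solves the eikonal equation, and $-\Lambda r^\beta$ solves \eqref{Ric} if $q<\frac N{N-1}$ or $q>2$. We also put $E=\ln\frac1r$ if $N=2$ and $E=\frac{r^{2-N}}{N-2}$ if $N\ge3$. We leave aside the value $q=2$, for which $v=e^{mu}$ solves $\Delta v=amv^{1+b/m}$ and \cite{BrV,Ve} apply.

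Equation \eqref{E} was studied in the plane by Li and V\'eron \cite{LV}, who obtained the following.

\medskip
\noindent{\bf Li--V\'eron theorem} {\it Let $N=2$ and let $u$ be a positive solution of \eqref{E} in $B_1\pz$. If $1<q<2$, then $u/E$ tends at $0$ to some $\gamma\in[0,\frac2b]$; the singularity is removable if $\gamma=0$, and each $\gamma\in(0,\frac2b]$ is achieved by exactly one solution with given boundary data. If $q>2$, either $u/E\to\frac qb$ or $u$ has a H\"older continuous extension to $B_1$.}

\medskip
Their proof for $q>2$ gives the H\"older exponent $1-\frac2q$. It leaves open the shape of a bounded singular solution, the size of $u-U$ for an unbounded one, and the singular Dirichlet problem. Several neighbouring equations have been considered. The absorption $u^p$ is treated in \cite{BGV2}. The equation $-\Delta u+m|\nabla u|^q=e^u$ is studied in \cite{BVV1,BVV2}, and $-\Delta u-m|\nabla u|^q=e^u$ in \cite{BGV3}. For $q>2$ these last works give H\"older estimates of exponent $\beta$, and the exact profile of bounded singular solutions in the radial case. For $q<2$, the negative singular solutions of \eqref{Ric} are classified in \cite{NV,BGV1}. Boundary blow-up for equations such as \eqref{E} is studied in \cite{BG}.

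In what follows solutions are of class $C^2$ and may change sign. A solution is {\it regular} if it extends across $0$ as a $C^2$ solution. We denote by $\Omega$ a bounded smooth domain containing $0$ and, for $\phi\in C^2(\partial\Omega)$, we consider the problem
\begin{equation}\label{D}
\CE(u)=0\ \text{ in }\Omega\pz,\qquad u=\phi\ \text{ on }\partial\Omega,\qquad u\in C^1(\overline\Omega\pz).
\end{equation}
The first two theorems extend the subquadratic results of \cite{LV} to signed solutions and to all dimensions.

\begin{theorem}\label{T1}
Let $1<q<2$ and let $u$ solve \eqref{E} in a punctured neighbourhood of $0$. Then $\gamma(u)=\lim_{x\to0}u/E$ exists and belongs to
$$\CG=\begin{cases}[-\infty,\frac2b]&\text{if }N=2,\\ [-\infty,0]&\text{if }N\ge3\text{ and }q<\frac N{N-1},\\ \{0\}&\text{if }q\ge\frac N{N-1}.\end{cases}$$
If $\gamma(u)=0$, then $u$ is regular. If $\gamma(u)=-\infty$, then $u=-\Lambda r^\beta+O(1)$.
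\end{theorem}

\begin{theorem}\label{T2}
Let $1<q<2$. For every $\phi$ and every $\gamma\in\CG$, problem \eqref{D} has exactly one solution with $\gamma(u)=\gamma$. It is nondecreasing in $\gamma$ and $\phi$.
\end{theorem}

Our main result concerns the superquadratic case.

\begin{theorem}\label{T3}
Let $q>2$ and let $u$ solve \eqref{E} in a punctured neighbourhood of $0$. Then $u(0):=\lim_{x\to0}u(x)$ exists in $(-\infty,\infty]$, and exactly one of the following holds.

\smallskip\noindent (i) $u$ is regular.

\smallskip\noindent (ii) $u$ is of class $C^{0,\beta}$ near $0$ and
\begin{equation}\label{cusp}
u(x)=u(0)-\Lambda r^\beta(1+o(1))\quad\text{as }x\to0.
\end{equation}
(iii) $u(0)=\infty$ and, for every $n\ge0$,
\begin{equation}\label{exp}
u(x)=U(r)+\sum_{j=1}^nc_jr^{j(q-2)}+O\big(r^{(n+1)(q-2)}\big)\quad\text{as }x\to0.
\end{equation}
The $c_j$ do not depend on $u$; they all vanish if $N=2$, and $c_1=-\frac{(N-2)b^{q-2}}{m(q-1)q^{q-1}}$.

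\smallskip\noindent Furthermore, any two solutions $u_1,u_2$ of type (iii) satisfy near $0$
\begin{equation}\label{flat}
|u_1-u_2|\le C\,\Theta(r),\qquad \Theta(r)=r^{q-1+(q-3)(N-2)}\exp\Big(-\frac{mq^q}{(q-2)b^{q-1}}\,r^{2-q}\Big),
\end{equation}
and if $u_1>u_2$ near $0$, then also $u_1-u_2\ge C^{-1}\Theta(r)$.
\end{theorem}

When $N=2$, $U$ itself solves \eqref{E}. The relation $u=U+o(\ln r)$ of \cite{LV} is therefore improved to $u=U+O(\Theta)$, and this remainder is optimal. In the converse direction, $u(0)$ takes over the role of $\gamma(u)$, but existence now depends on the boundary data.

\begin{theorem}\label{T4}
Let $q>2$ and let $I(\phi)\subset(-\infty,\infty]$ be the set of the values $u(0)$ of the solutions of \eqref{D}.

\smallskip\noindent (i) Each $k\in I(\phi)$ corresponds to only one solution, which is nondecreasing in $k$.

\smallskip\noindent (ii) If $I(\phi)\neq\emptyset$, it is an interval with a least element. This element corresponds to the only regular solution.

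\smallskip\noindent (iii) There is $c^*\in\R$ such that $\infty\in I(\phi+c)$ if $c>c^*$ and $\infty\notin I(\phi+c)$ if $c<c^*$.
\end{theorem}

In particular the three cases of Theorem \ref{T3} occur. The local results allow us to find all the global solutions.

\begin{theorem}\label{T5}
Let $q\ne2$. Every solution of \eqref{E} in $\R^N\pz$ is radial, and the set $\mathcal S$ of these solutions is as follows.

\smallskip\noindent (i) Let $q<2$. If $N\ge3$, $\mathcal S$ is empty. If $N=2$, $u\mapsto\gamma(u)$ is a bijection from $\mathcal S$ onto $(0,\frac2b]$.

\smallskip\noindent (ii) Let $q>2$ and $N\ge3$. Then $u\mapsto u(0)$ is a bijection from $\mathcal S$ onto $(-\infty,\infty]$.

\smallskip\noindent (iii) Let $q>2$ and $N=2$. Then $\gamma_\infty(u)=\lim_{|x|\to\infty}u/E$ exists, and $u\mapsto(u(0),\gamma_\infty(u))$ is a bijection from $\mathcal S$ onto $(-\infty,\infty]\times[\frac2b,\infty]$.
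\end{theorem}

The method also applies when $a=0$. For a class of equations with supercritical gradient source, Bidaut-V\'eron \cite{BV} asked whether all the solutions in $\R^N\pz$ are radial, and noted that this was open even for the Hamilton--Jacobi equation. We answer the latter question in the case of the Laplacian.

\begin{theorem}\label{T6}
If $q>2$, every solution of \eqref{Ric} in $\R^N\pz$ is radial.
\end{theorem}

The proofs rest on comparison arguments. Barriers with infinite slope and the use of convex combinations come from Lasry and Lions \cite{LL}; see also \cite{CLP}. For $q<2$ we treat negative singularities by the Harnack inequality, following \cite{NV,BGV1,BVV1,BGV3}. For $q>2$ there are two main steps. One is a family of subsolutions which joins the cusp to the eikonal profile (Lemma \ref{LZ}). The other is the comparison of a bounded solution with the regular solution having the same boundary values (Proposition \ref{Pb}).

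\section{A priori estimates}

If $\lambda^{q-2}=mb^{1-q}$, the function $bu(\lambda x)+\ln(ab\lambda^2)$ solves \eqref{E} with $a=b=m=1$. {\it We assume from now on that $a=b=m=1$}; thus $\CE(w)=\CR(w)+e^w$ and $U=q\ln\frac qr$. The linear elliptic theory that we use is in \cite{GT}. In particular, solutions are of class $C^3$.

Subsolutions and supersolutions are $C^2$ functions with $\CE\le0$ and $\CE\ge0$ respectively. If $v$ is a subsolution and $w$ a supersolution, then
\begin{equation}\label{P}
v-w\ \text{ has no positive local maximum},
\end{equation}
since at such a point $\nabla v=\nabla w$, $\Delta v\le\Delta w$ and $e^v>e^w$. The words ``by comparison'' refer to \eqref{P}. A solution has no local maximum, since $\Delta u>0$ at its critical points. Adding a nonnegative constant preserves supersolutions. Finally, the operator $\CR$ is concave.

The next estimates are of Keller--Osserman and Bernstein type; compare \cite{LV} and \cite{Li}.

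\begin{proposition}\label{Pap}
Let $q>1$ and let $u$ be a solution in $B_\rho(x_0)$. Then, with $C=C(N,q)$,
\begin{align}
e^{u(x_0)}&\le C(\rho^{-2}+\rho^{-q}),\label{KO}\\
|\nabla u(x_0)|&\le C\Big(\rho^{-\frac1{q-1}}+\sup_{B_\rho(x_0)}e^{u/q}\Big),\label{B1}\\
|\nabla u(x_0)|&\le C\big(\rho^{-\frac1{q-1}}+\rho^{-1}\big).\label{B2}
\end{align}
\end{proposition}

\begin{proof}
Reducing $\rho$ slightly, we may assume that $u$ is $C^3$ in the closed ball. Let $h=1-\rho^{-2}|x-x_0|^2$, $\lambda=\max\{2,q\}$ and $\psi=\mu-\lambda\ln h$. Then $\Delta\psi+|\nabla\psi|^q\le C(\rho^{-2}+\rho^{-q})h^{-\lambda}$ and $e^\psi=e^\mu h^{-\lambda}$. So $\psi$ is a supersolution if $e^\mu=C(\rho^{-2}+\rho^{-q})$, and \eqref{KO} follows by comparison.

By Bochner's identity, $z=|\nabla u|^2$ satisfies
$$\Delta z\ge\tfrac2N\big(z^{q/2}-e^u\big)^2-qz^{\frac{q-1}2}|\nabla z|.$$
Consider a point where $F=h^{2/(q-1)}z$ has a positive maximum. If $z^{q/2}\le2e^u$ there, \eqref{B1} holds. Otherwise, the relations $\nabla\ln F=0$ and $\Delta\ln F\le0$ give $|\nabla z|\le Cz(\rho h)^{-1}$ and $\Delta z\le Cz(\rho h)^{-2}$. Hence
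$$z^{q-1}\le C(\rho h)^{-2}+Cz^{\frac{q-1}2}(\rho h)^{-1},$$
so that $F\le C\rho^{-2/(q-1)}$. This proves \eqref{B1}. Estimate \eqref{B2} follows from \eqref{B1} in $B_{\rho/2}(x_0)$ and \eqref{KO}, because $\frac2q$ lies between $1$ and $\frac1{q-1}$.
\end{proof}

\begin{lemma}\label{LH}
Let $u$ be a solution in $\{\rho/2<r<2\rho\}$ with $r^2e^u\le K$ and $r|\nabla u|^{q-1}\le K$. Then $w=1+\ln(Kr^{-2})-u$ satisfies
$$\max_{r=\rho}\,(w+\rho|\nabla w|)\le C(N,K)\min_{r=\rho}w.$$
\end{lemma}

\begin{proof}
We have $w\ge1$. With $\mathbf B=|\nabla u|^{q-2}\nabla u$ we get $|\Delta w+\mathbf B\cdot\nabla w|\le Cr^{-2}\le Cr^{-2}w$. Thus $\Delta w+\mathbf B\cdot\nabla w+cw=0$ with $r|\mathbf B|+r^2|c|\le C$. After scaling, the Harnack inequality and the interior gradient estimate give the result.
\end{proof}

By Proposition \ref{Pap}, this lemma applies with a fixed $K$ near $0$ if $q<2$, and near infinity if $q>2$.

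\begin{lemma}\label{L2}
Let $N=2$, $R<1$ and $s<2$. Let $v\in C^2(\overline B_R\pz)$ satisfy $|v|\le C\ln\frac1r$ and $-Cr^{-s}\le\Delta v\le Cr^{-2}$, and let $\bar v$ be its circular average. Then $v-\bar v$ is bounded and $-r\bar v'(r)$ has a finite limit $\gamma$ at $0$. In particular $v/E\to\gamma$.
\end{lemma}

\begin{proof}
With $t=\ln r$, the function $v_{tt}+v_{\theta\theta}$ is bounded. The Fourier coefficients $v_n(t)$ therefore satisfy $|v_n''-n^2v_n|\le C$, and they grow at most linearly. For $n\ne0$ the maximum principle gives $|v_n(t)|\le Cn^{-2}+|v_n(\ln R)|\le C'n^{-2}$, so $v-\bar v$ is bounded. Since $\bar v_{tt}\ge-Ce^{(2-s)t}$, the function $\bar v_t$ has a limit at $-\infty$. It is finite because $\bar v=O(|t|)$.
\end{proof}

When $q>2$ the Dirichlet problem need not have a classical solution. It does have one below a supersolution with the same boundary values, even if the latter is singular at $0$.

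\begin{lemma}\label{Lex}
Let $q>1$ and let $D$ be a bounded smooth domain with $0\notin\partial D$. Let $w_1,w_2\in C^1(\overline D\pz)$ be supersolutions in $D\pz$, possibly equal, which are bounded from below. Assume that the trace $\phi$ of $\min\{w_1,w_2\}$ on $\partial D$ is $C^2$. Then there is a solution $v\in C^2(D)\cap C^1(\overline D)$ in the whole of $D$ such that $v=\phi$ on $\partial D$ and $v\le\min\{w_1,w_2\}$.
\end{lemma}

\begin{proof}
Let $H(p)=\chi(|p|^q)$, where $\chi$ is smooth, $0\le\chi(s)\le s$, $\chi(s)=s$ for $s\le n$, and $\chi$ is constant for large $s$. Let $M=\max\phi$. By Schauder's fixed point theorem, the problem $-\Delta v=H(\nabla v)-e^{\min\{v,M\}}$, $v=\phi$ on $\partial D$, has a solution in $C^2(D)\cap C^1(\overline D)$. It has no interior maximum, so $v\le M$ and $v\in C^3(D)$. Moreover $v\ge h$, where $\Delta h=e^M$ in $D$ and $h=\phi$ on $\partial D$.

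Let $K$ be the Lipschitz constant of $H$, let $\overline D\subset B_R$, and put $G=\int_r^Rs^{1-N}e^{(K+1)s}ds$. Then $-\Delta G=(K+1)|\nabla G|$ and $G\to\infty$ at $0$. Suppose that $w_i-v+\eps G$ takes a negative value for some $\eps>0$. It then has a negative minimum in $D\pz$, where $w_i<v$ and $|\nabla(w_i-v)|=\eps|\nabla G|$. At this point
$$0\ge-\Delta(w_i-v+\eps G)\ge H(\nabla w_i)-H(\nabla v)+\eps(K+1)|\nabla G|\ge\eps|\nabla G|>0,$$
a contradiction. Hence $h\le v\le\min\{w_1,w_2\}$, and $|\nabla v|\le L$ on $\partial D$ with $L$ independent of $n$. Now $z=|\nabla v|^2$ satisfies
\begin{equation}\label{gm}
\Delta z+\nabla H(\nabla v)\cdot\nabla z=2|D^2v|^2+2e^vz\ge0,
\end{equation}
so $|\nabla v|\le L$ in $D$. It suffices to take $n\ge L^q$.
\end{proof}

\begin{lemma}\label{Lc}
Let $\eps_n\to0$ and let $u_n\in C^1(\overline\Omega\setminus B_{\eps_n})$ be solutions equal to $\phi$ on $\partial\Omega$. Assume that $(u_n)$ is locally bounded in $\overline\Omega\pz$ and that $(\nabla u_n)$ is bounded on $\partial\Omega$. Then a subsequence converges to a solution of \eqref{D}.
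\end{lemma}

\begin{proof}
For small $\delta$, $(\nabla u_n)$ is bounded on $\partial B_\delta$ by \eqref{B2}, hence in $\Omega\setminus B_\delta$ by \eqref{gm} with $H=|p|^q$. The $W^{2,p}$ estimates give compactness in $C^1_{loc}(\overline\Omega\pz)$.
\end{proof}

\section{Singular solutions in the case $1<q<2$}

\subsection{Radial barriers}

An increasing radial function $W$ solves \eqref{Ric} if $y=r^{N-1}W'$ satisfies $(y^{1-q})'=(q-1)r^{\sigma-1}$. For a decreasing one the condition on $y=-r^{N-1}W'$ is the same with the opposite sign. For $\sigma\neq0$ we set
\begin{equation}\label{pk}
p_\kappa(r)=r^{1-N}\Big(\kappa+\frac{q-1}{|\sigma|}r^\sigma\Big)^{-\frac1{q-1}},\qquad\text{so that }\ p_0=\Lambda|\beta|r^{\beta-1}.
\end{equation}
Fix $R>0$. If $\sigma>0$, that is $q<\frac N{N-1}$, the functions $W_\kappa=-\int_r^Rp_\kappa$, $\kappa\ge0$, solve \eqref{Ric}. We have $W_\kappa/E\to-\kappa^{-1/(q-1)}\in[-\infty,0)$ at $0$, and $W_0=-\Lambda(r^\beta-R^\beta)$. For any $\sigma$,
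$$T_\eps(r)=-\int_r^Rs^{1-N}\Big((q-1)\int_\eps^st^{\sigma-1}dt\Big)^{-\frac1{q-1}}ds$$
solves \eqref{Ric} for $\eps<r<R$. It tends to $-\infty$ as $r\downarrow\eps$, since $q<2$. As $\eps\to0$, $T_\eps\to W_0$ if $\sigma>0$, and $T_\eps\to0$ if $\sigma\le0$. If $W$ is one of $0$, $W_\kappa$, $T_\eps$, then $W+C$ is a supersolution for all $C\in\R$, and
\begin{equation}\label{subW}
W+\frac{r^2-R^2}{2N}-C\quad\text{is a subsolution for }r<R\text{ and }C\ge0.
\end{equation}
Indeed this function is nonpositive, its Laplacian is $\Delta W+1$, and its slope exceeds $W'\ge0$.

For $\gamma>0$ we use, as in \cite{LV}, the function $S_\gamma=\gamma\ln\frac1r-Ar^{2-q}$, here with $A(2-q)(N-q)=(\gamma+1)^q$. Since $-\Delta S_\gamma\ge(\gamma+1)^qr^{-q}$ and $r|\nabla S_\gamma|\to\gamma$, we have
\begin{equation}\label{S}
\CR(S_\gamma)\ge0\quad\text{near }0.
\end{equation}

\subsection{General solutions}

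\subsubsection{Existence}

We recall a result of Amann and Crandall \cite{AC}, valid because $q\le2$. In a bounded smooth domain, suppose that a subsolution lies below a supersolution, that both are $C^2$ up to the boundary, and that they enclose given $C^2$ boundary data. Then the Dirichlet problem has a solution between them, which is $C^1$ up to the boundary.

\begin{proposition}\label{Pe}
For every $\gamma\in\CG$, problem \eqref{D} has a solution with $u/E\to\gamma$ at $0$.
\end{proposition}

\begin{proof}
Let $\overline\Omega\subset B_R$. If $\gamma=0$ let $W=0$; if $\gamma<0$ let $W=W_\kappa$ with $\kappa=|\gamma|^{1-q}$. In both cases let $\overline w=W+C$ and let $\underline w$ be the function \eqref{subW}. If $N=2$ and $0<\gamma\le2$, take
$$\overline w=S_\gamma+C,\qquad \underline w=\gamma\ln\tfrac1r-2\ln\ln\tfrac{eR}r-C.$$
For large $C$, $\overline w$ is a supersolution by \eqref{S}, and $\Delta\underline w=2r^{-2}\ln^{-2}\frac{eR}r\ge e^{\underline w}$.

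In all cases we obtain for large $C$ an ordered pair of sub- and supersolutions which enclose $\phi$, and whose quotients by $E$ tend to $\gamma$. Let $\underline u_\eps$ and $\overline u_\eps$ be the solutions in $\Omega\setminus\overline B_\eps$ equal to $\phi$ on $\partial\Omega$ and, respectively, to $\underline w$ and $\overline w$ on $\partial B_\eps$. They lie between $\underline w$ and $\overline w$. For $\eps<\eps_0$, comparison gives $\underline u_{\eps_0}\le\overline u_\eps\le\overline u_{\eps_0}$ in $\Omega\setminus B_{\eps_0}$. This bounds $\nabla\overline u_\eps$ on $\partial\Omega$, and Lemma \ref{Lc} applies.
\end{proof}

\subsubsection{Classification of isolated singularities}

\begin{proposition}\label{Pc}
Let $u$ be a solution in a punctured neighbourhood of $0$. Then $\gamma(u)$ exists and belongs to $\CG$. If $\gamma(u)=0$, $u$ is bounded near $0$. If $\gamma(u)=-\infty$, $u=-\Lambda r^\beta+O(1)$.
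\end{proposition}

\begin{proof}
We work in $\overline B_R\pz$ with $R$ small. There $u\le2\ln\frac1r+C$ and Lemma \ref{LH} applies.

{\it Step 1: the case $\liminf_{x\to0}u/\ln\frac1r>-\infty$.} By Lemma \ref{LH}, $|\nabla u|\le Cr^{-1}\ln\frac1r$. Hence $-Cr^{-s}\le\Delta u\le Cr^{-2}$ for some $s\in(q,2)$.

Let $N\ge3$. Then $u=o(E)$, and $u+Ar^{2-s}$ is subharmonic for large $A$, so $u$ is bounded from above. Consequently $u-Ar^2$ is superharmonic for large $A$, and $u$ is bounded.

Let $N=2$. By Lemma \ref{L2}, $\gamma(u)$ exists and is finite, and clearly $\gamma(u)\le2$. If $\gamma(u)=0$, then $|\Delta u|\le Cr^{-s}$ and $r\bar u'\to0$. Thus $|\bar u'|\le Cr^{1-s}$, and $\bar u$ and $u$ are bounded.

{\it Step 2: the case $\liminf_{x\to0}u/\ln\frac1r=-\infty$.} By Lemma \ref{LH}, $u\to-\infty$ uniformly on a sequence of spheres shrinking to $0$. As $u$ has no local maximum, $u\le M:=\max_{\partial B_R}|u|$. Put $M'=M+R^2/(2N)$. By \eqref{subW} and comparison, $u\ge T_\eps-M'$. Since $u$ is not bounded from below, letting $\eps\to0$ shows that $\sigma>0$ and $u\ge W_0-M'$.

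Assume that $\liminf u/E=-\infty$, as is the case if $N=2$. By Lemma \ref{LH}, $u/E\to-\infty$ uniformly on a sequence of spheres. By comparison $u\le W_\kappa+M$ for all $\kappa>0$. Letting $\kappa\to0$ we obtain $u=W_0+O(1)$.

Otherwise $N\ge3$ and $|u|\le CE$. By Lemma \ref{LH}, $|\nabla u|\le Cr^{1-N}$, so $|\Delta u|\le Cr^{\sigma-N}$, where $2<N-\sigma<N$. The Newtonian potential $\eta$ of the function $-\Delta u\,\mathbf 1_{B_R\pz}$ is then $O(r^{2+\sigma-N})=o(E)$. The function $u-\eta$ is harmonic in $B_R\pz$ and is $O(E)$, so it equals $\gamma E+O(1)$ for some $\gamma$. Thus $\gamma(u)=\gamma$, and $\gamma\le0$ since $u\le M$. If $\gamma=0$, comparison gives $u\ge W_\kappa-M'$ for all $\kappa>0$. Letting $\kappa\to\infty$ we get $u\ge-M'$, which is false. Hence $\gamma<0$.
\end{proof}

\subsubsection{Uniqueness}

\begin{proposition}\label{Pu}
Let $u_1,u_2\in C(\overline\Omega\pz)$ be solutions in $\Omega\pz$ with $\gamma(u_1)\le\gamma(u_2)$. Then
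\begin{equation}\label{cp}
u_1-u_2\le d:=\max_{\partial\Omega}(u_1-u_2)_+\quad\text{in }\Omega\pz.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=S_3+L-u_2$. By \eqref{KO} and \eqref{S} we can fix $L$ so large that $X\ge\max\{0,\ln\frac1r\}$ and $e^{u_2}(1+X)+\CR(S_3)\ge0$ in $\Omega\pz$. For $\eps\in(0,1)$, the concavity of $\CR$ gives
$$\CE(u_2+\eps X)\ge-(1-\eps)e^{u_2}+\eps\CR(S_3)+e^{u_2}(1+\eps X)\ge0.$$
We claim that $(u_1-u_2)_+=o(X)$ at $0$. This is clear if $\gamma(u_1)<\gamma(u_2)$. If both are equal to $\gamma$, Proposition \ref{Pc} shows that $u_1-u_2$ is $o(\ln\frac1r)$ when $\gamma\ge0$ and $o(|u_2|)$ when $\gamma<0$. In the last case $X\ge|u_2|$ near $0$, and the claim follows. By comparison $u_1\le u_2+\eps X+d$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
After Propositions \ref{Pe}--\ref{Pu}, it only remains to show that $u$ is regular if $\gamma(u)=0$. In that case $u$ is bounded in a small ball $B_R$. Lemma \ref{Lex} provides a regular solution $v$ with $v=u$ on $\partial B_R$, and $u=v$ by \eqref{cp}.
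\end{proof}

\section{Singular solutions in the case $q>2$}

In this section $0<\beta<1$ and $\sigma<0$.

\subsection{The eikonal and Riccati barriers}

With the notation \eqref{pk}, the functions $V_\kappa(r)=-\int_0^rp_\kappa$ solve \eqref{Ric}. They increase with $\kappa$, and $V_\kappa\sim V_0=-\Lambda r^\beta$ as $r\to0$. If $\kappa\ge0$ they are defined for all $r$, and $V_\kappa\to0$ as $\kappa\to\infty$. If $\kappa<0$, let $\rho_\kappa$ be the zero of the bracket in \eqref{pk}; it increases from $0$ to $\infty$ as $\kappa$ runs over $(-\infty,0)$. Then $V_\kappa$ is continuous on $[0,\rho_\kappa]$ and has slope $-\infty$ at $\rho_\kappa$. For $\kappa<0$, $\lambda>1$ and $k\in\R$,
\begin{equation}\label{subV}
\CE(k+\lambda V_\kappa)=e^{k+\lambda V_\kappa}-(\lambda^q-\lambda)p_\kappa^q\le e^{k+V_0}-(\lambda^q-\lambda)p_0^q.
\end{equation}

Suppose that a continuous radial subsolution $Z$ has slope $-\infty$ at $r=R$ and that $u$ is $C^1$ up to $\partial B_R$. Then $Z-u$ cannot attain its maximum on $\partial B_R$. Hence {\it no condition on $\partial B_R$ is needed to compare $Z$ with $u$}.

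For $R>0$ and $k\in\R$ we define on $[0,R]$
$$\omega_R(r)=\int_0^r\Big(\frac Ns+\frac N{R-s}\Big)^{\frac1{q-1}}ds,\qquad Z_{k,R}(r)=U\big(r+qe^{-k/q}\big)-\omega_R(r).$$
The function $Z_{k,R}$ is continuous and decreasing, $Z_{k,R}(0)=k$, and its slope at $R$ is $-\infty$.

\begin{lemma}\label{LZ}
Let $u$ be a solution in $\{\rho<r<R\}$, $\rho>0$, of class $C^1$ up to the boundary. If $u\ge k$ on $\partial B_\rho$, then $u\ge Z_{k,R}$.
\end{lemma}

\begin{proof}
It suffices to show that $Z=Z_{k,R}$ is a subsolution. Put $\omega=\omega_R$, $g=\frac1r+\frac1{R-r}$ and $P=q/(r+qe^{-k/q})$. Since $(\omega')^{q-1}=Ng$ and $g'\le g^2$, we have $\omega''\le g\omega'$, and so $\Delta\omega\le Ng\omega'=(\omega')^q$. Since $U''>0$ and $e^Z\le P^q$,
$$-\Delta Z+e^Z\le\frac{N-1}rP+(\omega')^q+P^q\le qP(\omega')^{q-1}+(\omega')^q+P^q\le(P+\omega')^q=|\nabla Z|^q.$$
The last inequality follows by integrating $(t+\omega')^{q-1}\ge t^{q-1}+(\omega')^{q-1}$ over $t\in(0,P)$.
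\end{proof}

\subsection{Bounded solutions}

\begin{proposition}\label{Pb}
Let $u$ be a solution in a punctured neighbourhood of $0$ which is bounded from above. Then $u$ has a $C^{0,\beta}$ extension near $0$, and either $u$ is regular or \eqref{cusp} holds.
\end{proposition}

\begin{proof}
By \eqref{B1}, $|\nabla u|\le Cr^{\beta-1}$ in $\overline B_R\pz$ for small $R$. Integrating along rays and spheres, we see that $u$ has a finite limit $k$ at $0$ and belongs to $C^{0,\beta}(\overline B_R)$. By Lemma \ref{Lex} there is a regular solution $v\le u$ in $B_R$ with $v=u$ on $\partial B_R$. If $v(0)=k$, then $u\le v$ by comparison, and $u$ is regular. We assume now that $v(0)<k$.

{\it Step 1: $u$ has a strict local maximum at $0$.} For $\eps\in(0,1)$ let
$$Y=k+(1-\eps)(v-v(0))+\eps V_0.$$
As $\eps\to0$, $Y$ tends uniformly to $v+k-v(0)$, so we can fix $\eps$ such that $Y\ge v$ in $\overline B_R$. By the concavity of $\CR$, $\CE(Y)\ge e^Y-(1-\eps)e^v\ge0$. Since $Y(0)=k$ and $Y\ge u$ on $\partial B_R$, comparison yields
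$$u\le Y\le k+Cr-\eps\Lambda r^\beta.$$
As $\beta<1$, we have $\max_{\partial B_\rho}u<k$ for all small $\rho$.

{\it Step 2: estimate from above.} Fix such a $\rho$. For $\kappa$ large, $u\le k+V_\kappa$ on $\partial B_\rho$, hence in $B_\rho$. Therefore $\limsup_{x\to0}r^{-\beta}(u-k)\le-\Lambda$.

{\it Step 3: estimate from below.} Let $\lambda>1$. Since $p_0\to\infty$ at $0$, \eqref{subV} shows that $k+\lambda V_\kappa$ is a subsolution in $B_{\rho_\kappa}\pz$ if $-\kappa$ is large. It equals $k$ at $0$ and has slope $-\infty$ at $\rho_\kappa$, so it lies below $u$. Thus $\liminf_{x\to0}r^{-\beta}(u-k)\ge-\lambda\Lambda$, and we let $\lambda\to1$.
\end{proof}

\subsection{Unbounded solutions}

\begin{proposition}\label{Pub}
Let $u$ be a solution in a punctured neighbourhood of $0$ with $\limsup_{x\to0}u=\infty$. Then \eqref{exp} holds and, with $\tau=r^{q-2}$,
\begin{equation}\label{grad}
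\nabla u=-\frac qr\Big[\Big(1+\frac{(q-2)(N-2)}{(q-1)q^q}\,\tau\Big)\frac xr+O(\tau^2)\Big].
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: $u-U\to0$.} Let $R$ be small. By \eqref{B2}, $|\nabla u|\le C/r$, so the oscillation of $u$ on $\partial B_\rho$ is bounded as $\rho\to0$. Hence $\min_{\partial B_{\rho_n}}u\to\infty$ for some $\rho_n\to0$. Lemma \ref{LZ} gives $u\ge Z_{k,R}$ for every $k$, and so
\begin{equation}\label{low}
u\ge U-\omega_R\quad\text{in }\overline B_R\pz.
\end{equation}
In particular $\liminf_{x\to0}(u-U)\ge0$.

For $\eps<r<R$ let $h=(r-\eps)(R-r)/(R-\eps)$ and $Y=\delta+q\ln(q/h)$, with $\delta>0$. We have $|h'|\le1$ and $h\le\min\{r,R-\eps\}$, whence $|\Delta h|\le(N+1)/h$ and $\Delta Y\le q(N+2)h^{-2}$. On the other hand
$$e^Y-|\nabla Y|^q\ge(e^\delta-1)q^qh^{-q}\ge\delta q^qR^{2-q}h^{-2}.$$
Thus $Y$ is a supersolution if $\delta=(N+2)q^{1-q}R^{q-2}$. It is infinite on both boundary spheres, so $u\le Y$. Letting $\eps\to0$ we get $u\le U+\delta-q\ln(1-r/R)$. As $R$ is arbitrarily small, $\limsup_{x\to0}(u-U)\le0$.

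{\it Step 2: the formal expansion.} For radial $f$ write $\dot f=rf'$. If $\dot f<q$,
$$\CF(f):=\frac{r^q}{q^q}\,\CE(U+f)=e^f-\Big(1-\frac{\dot f}q\Big)^q+\frac\tau{q^q}\big(q(N-2)-\ddot f-(N-2)\dot f\big).$$
If $f$ is a polynomial in $\tau$ without constant term, $\CF(f)$ is analytic in $\tau$ near $0$ and vanishes at $0$. Adding $c\tau^j$ to $f$ changes $\CF(f)$ by $c(1+j(q-2))\tau^j+O(\tau^{j+1})$. There are therefore unique numbers $c_j$ such that $f_n=\sum_{j=1}^nc_j\tau^j$ satisfies $\CF(f_n)=O(\tau^{n+1})$ for all $n$. Since $\CF(0)=q^{1-q}(N-2)\tau$, we find $c_1=-\frac{N-2}{(q-1)q^{q-1}}$, and all the $c_j$ vanish if $N=2$.

{\it Step 3: proof of \eqref{exp}.} Let $\ell=(n+1)(q-2)$ and $g=\delta+\eta(r/\rho)^\ell$ for $r\le\rho$, where $0<\delta\le\eta$ and $\eta,\rho$ are small. Then $0\le\dot g\le\ell g$ and $0\le\ddot g\le\ell^2g$, so
$$\CF(f_n\pm g)=\CF(f_n)\pm(g+\dot g)+O\big((\eta+\tau)g\big),$$
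with constants depending only on $n,N,q$. Fix $\eta$ small, and then $\rho$ small. For all $\delta\le\eta$ we obtain
$$\pm\CF(f_n\pm g)\ge\tfrac12g-Cr^\ell\ge\big(\tfrac12\eta\rho^{-\ell}-C\big)r^\ell\ge0.$$
By Step 1 we may also assume that $|u-U-f_n|\le\eta$ on $\partial B_\rho$, and $u-U-f_n\to0$ at $0$. By comparison $|u-U-f_n|\le g$. Letting $\delta\to0$ gives \eqref{exp}.

{\it Step 4: the gradient.} The function $d=u-U-f_n$ satisfies $|d|\le Cr^\ell$ and, by Proposition \ref{Pap}, $|\Delta d|\le Cr^{-q}$. The interior gradient estimate in the ball of centre $x$ and radius $r^{(\ell+q)/2}$ gives $|\nabla d(x)|\le Cr^{(\ell-q)/2}$. Taking $n$ large we obtain \eqref{grad}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The trichotomy follows from Propositions \ref{Pb} and \ref{Pub}. Let $u_1,u_2$ be of type (iii) and put $v_t=tu_1+(1-t)u_2$. The difference $d=u_1-u_2$ tends to $0$ at $0$ and solves $\mathcal Ld:=-\Delta d+\mathbf B\cdot\nabla d+cd=0$. Here, by \eqref{exp} and \eqref{grad}, with $Q=q^qr^{1-q}$,
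\begin{align*}
c&=\int_0^1e^{v_t}dt=\frac Qr+O(r^{-2}),\\
\mathbf B&=-q\int_0^1|\nabla v_t|^{q-2}\nabla v_t\,dt=\Big(Q+\frac{(q-2)(N-2)}r\Big)\frac xr+O(r^{q-3}).
\end{align*}
Let $\nu=q-1+(q-3)(N-2)$ and, for $\mu\in\R$, $\Theta_\mu=\Theta e^{\mu\tau/(q-2)}$. Then $y:=\Theta_\mu'/\Theta_\mu=Q+\frac\nu r+\mu r^{q-3}$. Since $(q-2)(N-2)-\nu-(N-1)=-q$,
$$\frac{\mathcal L\Theta_\mu}{\Theta_\mu}=y\Big(\mathbf B\cdot\frac xr-y-\frac{N-1}r\Big)-y'+c=y\Big(-\frac qr-\mu r^{q-3}+O(r^{q-3})\Big)-y'+c.$$
The terms in $Q/r$ have coefficients $-q$, $q-1$ and $1$, so they cancel. As $Qr^{q-3}=q^qr^{-2}$, there is $C_0$ independent of $\mu$ such that
$$\limsup_{x\to0}\Big|r^2\,\frac{\mathcal L\Theta_\mu}{\Theta_\mu}+q^q\mu\Big|\le C_0.$$
Fix $\mu>q^{-q}C_0$. Then $\mathcal L\Theta_\mu\le0\le\mathcal L\Theta_{-\mu}$ in $B_\rho\pz$ for small $\rho$. We have $c>0$, and $d$ and $\Theta_{\pm\mu}$ tend to $0$ at $0$. The maximum principle therefore gives $|d|\le C\Theta_{-\mu}$, and also $d\ge C^{-1}\Theta_\mu$ if $d>0$ on $\partial B_\rho$. Since $\Theta_{\pm\mu}/\Theta\to1$, the proof is complete. \qed

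\subsection{Proof of Theorem \ref{T4}}

If $u_1(0)\le u_2(0)$, then $\limsup_{x\to0}(u_1-u_2)\le0$; when both values are infinite this follows from \eqref{exp}. By comparison,
\begin{equation}\label{cp2}
u_1(0)\le u_2(0)\quad\Longrightarrow\quad u_1-u_2\le\max_{\partial\Omega}(u_1-u_2)_+\ \text{ in }\Omega\pz.
\end{equation}
This proves (i). The other assertions rest on the following lemma.

\begin{lemma}\label{LI}
Let $w\in C^1(\overline\Omega\pz)$ be a supersolution with $w=\phi$ on $\partial\Omega$ and $w\to k_1\in(-\infty,\infty]$ at $0$. Then \eqref{D} has a unique regular solution $v$. Moreover $k_0:=v(0)\le k_1$ and $[k_0,k_1]\subset I(\phi)$.
\end{lemma}

\begin{proof}
Lemma \ref{Lex} gives $v\le w$, and $v$ is unique by \eqref{P}. Let $k\in(k_0,k_1]$. Put $w_k=w$ if $k=k_1$, and $w_k=\min\{w,v+k-k_0\}$ otherwise. Then $w_k=\phi$ on $\partial\Omega$; near $0$ the function $w_k$ is $C^2$ away from $0$ and tends to $k$. For small $\eps$, Lemma \ref{Lex} gives a solution $u_\eps$ in $\Omega\setminus\overline B_\eps$ with boundary values $w_k$, and $v\le u_\eps\le w_k$. By Lemma \ref{Lc} a subsequence converges to a solution $u\le w_k$ of \eqref{D}. Let $\overline B_R\subset\Omega$ and $k'<k$. By Lemma \ref{LZ}, $u_\eps\ge Z_{k',R}$ for small $\eps$. Hence $u(0)\ge k'$, and so $u(0)=k$.
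\end{proof}

Assertion (ii) follows by taking for $w$ an arbitrary solution of \eqref{D}.

For (iii), let $J=\{c:\infty\in I(\phi+c)\}$. Choose $w_0\in C^2(\overline\Omega\pz)$ equal to $U$ near $0$ and to $\phi$ on $\partial\Omega$. Since $\CE(U)=q(N-2)r^{-2}\ge0$, the function $w_0+c$ is a supersolution for large $c$, and $J\ne\emptyset$ by Lemma \ref{LI}. Let $c\in J$ and let $u$ be the corresponding unbounded solution. If $c'>c$, Lemma \ref{LI} applied to $u+c'-c$ shows that $c'\in J$. Finally, \eqref{low} holds with $R=\operatorname{dist}(0,\partial\Omega)$, so $c+\max\phi\ge U(R)-\omega_R(R)$. Thus $c^*=\inf J$ is finite. \qed

\medskip
\noindent{\it Remark.} The unbounded solutions with data $\phi+c$, $c>c^*$, are strictly ordered by \eqref{cp2} and the strong maximum principle. Hence the rate \eqref{flat} is attained for all $N\ge2$ and $q>2$.

\section{Global solutions}

\subsection{Behaviour at infinity}

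\begin{lemma}\label{Li}
Let $u\in\mathcal S$. As $r\to\infty$, $u\to-\infty$ and the following holds.

\smallskip\noindent 1- If $q<2$ and $N=2$, then $u=U+O(1)$.

\smallskip\noindent 2- If $q>2$, either $u\sim-\Lambda r^\beta$, or $N=2$ and $u/E$ has a limit in $[2,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{KO}, $u\le-\min\{2,q\}\ln r+C$ for $r\ge1$.

1- Here $\beta<0$. Let $P=q/r$ and $\omega=A(R-r)^\beta$, where $A=A(q)>0$ is such that $\omega''=\frac12(\omega')^q$. Fix $r_0$ with $qP^{q-1}\ge2/r$ for $r\ge r_0$. For $C\ge0$ and $r_0<r<R$,
$$\CE(U-C-\omega)\le\omega''+\frac{\omega'}r+P^q-(P+\omega')^q\le0,$$
because $(P+\omega')^q-P^q\ge\max\{(\omega')^q,qP^{q-1}\omega'\}$. Choose $C$ such that $u\ge U-C$ on $\partial B_{r_0}$. Comparing, and letting $R\to\infty$, we get $u\ge U-C$ for $r\ge r_0$.

2- Assume first that $N=2$ and $u\ge-C\ln r$ for large $r$. By Lemma \ref{LH}, $|\nabla u|\le Cr^{-1}\ln r$. Then Lemma \ref{L2} applies to $u(x/|x|^2)$ with $4-q<s<2$. So $u/E$ has a finite limit, which is at least $2$.

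In the remaining cases, for each $\kappa>0$ the function $u-V_\kappa$ tends uniformly to $-\infty$ on a sequence of spheres going to infinity. If $N\ge3$ this holds because $V_\kappa$ is bounded. If $N=2$ it follows from Lemma \ref{LH}, since $V_\kappa=O(\ln r)$. Hence $u\le\max_{\partial B_1}u+V_\kappa-V_\kappa(1)$ for $r\ge1$, and letting $\kappa\to0$ gives $u\le V_0+C$.

Now let $\lambda>1$. Choose $k\le\min_{\partial B_1}u$ such that the right-hand side of \eqref{subV} is negative for all $r\ge1$. Then $u\ge k+\lambda V_\kappa$ in $\{1<r<\rho_\kappa\}$ for $\kappa<0$ close to $0$. Letting $\kappa\uparrow0$ we get $u\ge k+\lambda V_0$. Since $\lambda>1$ is arbitrary, $u\sim V_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}

If $q<2$ and $\gamma(u)\le0$, then $u$ is regular or tends to $-\infty$ at $0$. It therefore attains a maximum, which is impossible. So for $q<2$ only $N=2$ and $0<\gamma(u)\le2$ can occur.

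{\it Step 1: uniqueness and symmetry.} Let $u_1,u_2\in\mathcal S$ satisfy $u_1/u_2\to1$ at infinity. Put $d=\max_{\partial B_1}(u_1-u_2)_+$ and $M=\sup_{r\ge1}u_2$. By concavity, $(1-\eps)u_2+\eps M+d$ is a supersolution for $r>1$. It dominates $u_1$ on $\partial B_1$ and near infinity. Letting $\eps\to0$ we obtain
\begin{equation}\label{ext}
u_1\le u_2+d\quad\text{for }r\ge1.
\end{equation}
Suppose also that $\gamma(u_1)\le\gamma(u_2)$ if $q<2$, or $u_1(0)\le u_2(0)$ if $q>2$. By \eqref{cp} or \eqref{cp2}, the same inequality holds for $r<1$. Then $d=0$ by \eqref{P}, that is $u_1\le u_2$. With Lemma \ref{Li}, this shows that the maps in Theorem \ref{T5} are well defined and injective. Their values are invariant under rotations, so every $u\in\mathcal S$ is radial.

{\it Step 2: existence when $q<2$ and $N=2$.} Let $0<\gamma\le2$, $0<\delta<\min\{\gamma,1\}$ and $w=-\delta\ln r-(q-\delta)\ln(L+r)-C$. Then
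$$\CE(w)\le\frac q{r(L+r)}+e^{-C}r^{-q}-\delta^qr^{-q}\le\big(qL^{q-2}+e^{-C}-\delta^q\big)r^{-q}\le0$$
for $L$ and $C$ large. For $n\ge2$ let $u_n$ be the solution in $B_n\pz$ which vanishes on $\partial B_n$ and has $\gamma(u_n)=\gamma$. By comparison $u_n\ge w$. By Proposition \ref{Pap} a subsequence converges to some $u\in\mathcal S$. By \eqref{cp}, $u_n-u_2$ is bounded in $B_1\pz$ uniformly in $n$. Hence $\gamma(u)=\gamma$.

{\it Step 3: existence when $q>2$.} If $N\ge3$ let $\kappa=0$. If $N=2$ let $\gamma\in[2,\infty]$ and $\kappa=\gamma^{1-q}$. For $k\in\R$, Lemma \ref{Lex} gives a solution $v_n\le k+V_\kappa$ in $\{\frac1n<r<n\}$ with boundary values $k+V_\kappa$. For any $k'<k$ and $R>0$, Lemma \ref{LZ} gives $v_n\ge Z_{k',R}$ when $n$ is large. So a subsequence converges to some $u_k\in\mathcal S$ with $u_k(0)=k$ and $u_k\le k+V_\kappa$.

If $\kappa=0$, then $u_k\sim V_0$ at infinity by Lemma \ref{Li}. If $\kappa>0$, then $p_\kappa\le\gamma/r$ and $V_\kappa\sim-\gamma\ln r$. As $\gamma\ge2$, the function $-\gamma\ln r-2\ln\ln(er)-C$ is a subsolution for $r>1$ and $C\ge0$. For some $C$ independent of $n$ it lies below $v_n$ at $r=1$ and $r=n$, hence in between. Thus $\gamma_\infty(u_k)=\gamma$.

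Finally, $u_k$ is nondecreasing in $k$ by Step 1. By Proposition \ref{Pap} it converges as $k\to\infty$ to some $u_\infty\in\mathcal S$, and $u_\infty(0)=\infty$. By \eqref{KO} and \eqref{ext}, $u_0\le u_k\le u_0+C$ for $r\ge1$ and $k\ge0$, with $C$ independent of $k$. So $u_\infty\sim u_0$ at infinity. \qed

\subsection{Proof of Theorem \ref{T6}}

For \eqref{Ric}, the difference of a subsolution and a supersolution satisfies a linear inequality with locally bounded drift. The strong maximum principle then replaces \eqref{P} in comparisons. With this change, the proofs of \eqref{B1}, Lemma \ref{Lex} and Proposition \ref{Pb} remain valid when the exponential terms are deleted. In this form \eqref{B1} is the estimate of Lions \cite{Li}, and it shows that solutions in $\R^N$ are constant.

Let $u$ solve \eqref{Ric} in $\R^N\pz$ and put $s_0=\frac1{q-1}$. Then $g:=|\nabla u|\le Cr^{-s_0}$. We may assume that $u(0)=0$, so that $|u|\le Cr^\beta$. By comparison $u\ge V_\kappa$ in $B_{\rho_\kappa}$ for all $\kappa<0$; hence $u\ge V_0$. If $\kappa\ge0$ and $u\ge V_\kappa$, then $u-V_\kappa$ is a nonnegative solution of a linear equation with drift $O(1/r)$. Therefore
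\begin{equation}\label{Ha}
\max_{\partial B_\rho}(u-V_\kappa)\le C\min_{\partial B_\rho}(u-V_\kappa)\quad\text{for all }\rho>0.
\end{equation}

Let $\theta=\limsup_{|x|\to\infty}u/V_0\le1$. If $\theta=1$, \eqref{Ha} shows that $u/V_0\to1$ uniformly on a sequence of spheres going to infinity. Then $u\le V_\kappa$ for all $\kappa>0$, and $u=V_0$. We assume from now on that $\theta<1$.

{\it Step 1: $rg^{q-1}\to0$ at infinity.} The family $\ell^{-\beta}u(\ell x)$ is relatively compact in $C^1_{loc}(\R^N\pz)$. Any limit $v$ as $\ell\to\infty$ solves \eqref{Ric}, with $v(0)=0$ and $v\ge\theta V_0$. This excludes \eqref{cusp}. By Proposition \ref{Pb}, $v$ is regular, hence constant, and the claim follows.

{\it Step 2: $u\ge V_\kappa$ for some $\kappa>0$.} Since $s_0<1$, we have $-\Delta u=g^q$ in $\mathcal D'(\R^N)$. Put
$$\mathcal Jf(x)=|S^{N-1}|^{-1}\int_{\R^N}|x-y|^{1-N}f(y)\,dy,$$
so that $\mathcal J(r^{-1-s})=C_sr^{-s}$ for $0<s<N-1$. The field $\nabla u-|S^{N-1}|^{-1}\nabla E*g^q$ is harmonic and $O(r^{-s_0})$, so it vanishes. Hence $g\le\mathcal J(g^q)$.

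Fix $s<1$ with $2<sq<3$; then $s>s_0$. Take $\eps>0$ with $\eps\max\{C_s,C_{s_0}\}\le\frac12$. By Step 1, $g^q\le\eps g/r+Cr^{-1-s}$. Consequently
$$g\le Ar^{-s_0}+A'r^{-s}\quad\Longrightarrow\quad g\le\tfrac A2r^{-s_0}+\big(\tfrac{A'}2+CC_s\big)r^{-s}.$$
By iteration $g\le Cr^{-s}$. We use $g\le\mathcal J(g^q)$ once more. If $N\ge3$ we get $g\le Cr^{1-sq}$, and $u$ is bounded. If $N=2$, then $g^q\in L^1(\R^2)$ and $g^q\le Cr^{-sq}$, so $g\le C/r$ for $r\ge1$. In both cases, for $\kappa>0$ small, $u\ge V_\kappa$ near infinity and hence everywhere.

{\it Step 3: end of the proof.} Let $\kappa^*=\sup\{\kappa>0:u\ge V_\kappa\}$. If $\kappa^*=\infty$, the superharmonic function $u$ has a minimum at $0$, so $u=0$. Otherwise $u\ge V_{\kappa^*}$. Let $\kappa^*<\kappa<\kappa'\le2\kappa^*$. By comparison, the inequality $u\ge V_\kappa$ fails somewhere on every large sphere. By \eqref{Ha}, for large $r$,
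$$u-V_{\kappa^*}\le C(V_\kappa-V_{\kappa^*})\le4C\,\frac{\kappa-\kappa^*}{\kappa'-\kappa^*}\,(V_{\kappa'}-V_{\kappa^*}).$$
Here we used that, for each $r$, $|\partial_\kappa p_\kappa(r)|$ varies by a factor at most $2^{q/(q-1)}\le4$ for $\kappa\in[\kappa^*,2\kappa^*]$. Taking $\kappa$ close to $\kappa^*$ we get $u\le V_{\kappa'}$ near infinity, hence everywhere. Letting $\kappa'\downarrow\kappa^*$ gives $u=V_{\kappa^*}$. \qed

\begin{thebibliography}{99}
\bibitem{AC} H. Amann, M. G. Crandall, On some existence theorems for semi-linear elliptic equations, {\it Indiana Univ. Math. J.} 27 (1978), 779--790.
\bibitem{BG} C. Bandle, E. Giarrusso, Boundary blow up for semilinear elliptic equations with nonlinear gradient terms, {\it Adv. Differential Equations} 1 (1996), 133--150.
\bibitem{BV} M.-F. Bidaut-V\'eron, Liouville results and asymptotics of solutions of a quasilinear elliptic equation with supercritical source gradient term, arXiv:2008.10220.
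\bibitem{BGV1} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Local and global properties of solutions of quasilinear Hamilton--Jacobi equations, arXiv:1402.1061.
\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Singular solutions of some elliptic equations involving mixed absorption-reaction, arXiv:2107.13399.
\bibitem{BGV3} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Local and global properties of solutions of an elliptic equation involving exponential and gradient reaction, arXiv:2606.06206.
\bibitem{BVV1} M.-F. Bidaut-V\'eron, L. V\'eron, Singularities and asymptotics of solutions of the Chandrasekhar--Hamilton--Jacobi equation, arXiv:2506.01136.
\bibitem{BVV2} M.-F. Bidaut-V\'eron, L. V\'eron, A dynamical system approach to the Chandrasekhar--Hamilton--Jacobi equation, {\it C. R. Math.} 363 (2025), 1177--1217.
\bibitem{BrV} H. Brezis, L. V\'eron, Removable singularities for some nonlinear elliptic equations, {\it Arch. Rational Mech. Anal.} 75 (1980), 1--6.
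\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni, A. Porretta, H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, {\it Trans. Amer. Math. Soc.} 362 (2010), 4511--4536.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, {\it Math. Ann.} 283 (1989), 583--630.
\bibitem{LV} Y. Li, L. V\'eron, Isolated singularities of solutions of a 2-D diffusion equation with mixed reaction, arXiv:2408.14246.
\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, {\it J. Analyse Math.} 45 (1985), 234--254.
\bibitem{NV} T. Nguyen Phuoc, L. V\'eron, Boundary singularities of solutions to elliptic viscous Hamilton--Jacobi equations, arXiv:1109.2808.
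\bibitem{Va} J. L. V\'azquez, On a semilinear equation in $\R^2$ involving bounded measures, {\it Proc. Roy. Soc. Edinburgh Sect. A} 95 (1983), 181--202.
\bibitem{Ve} L. V\'eron, Singular solutions of some nonlinear elliptic equations, {\it Nonlinear Anal.} 5 (1981), 225--242.
\end{thebibliography}

\end{document}
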